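\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kt}{K_{t,\ldots,t}}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Sharp Zarankiewicz bounds for valued vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zarankiewicz problem, valued vector spaces, semilinear hypergraphs}
\subjclass[2020]{Primary 05C35, 03C98; Secondary 05C65}

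\begin{document}

\begin{abstract}
We determine the order of magnitude of the Zarankiewicz function for semilinear hypergraphs in valued vector spaces. If the valuation takes infinitely many values, the largest $\Kt$-free $r$-partite hypergraph of description complexity $(\rho,s)$ with $n$ vertices in each part has
\[
 \Theta_{r,\rho,s}\!\left(t\,n^{r-1}\left(\frac{\log(16n/t)}{\log\log(16n/t)}\right)^{s-1}\right)
\]
edges, uniformly for $2\le t\le n$. In particular, the logarithmic exponent does not depend on the arity. We also find the order when the parts, and the sides of the forbidden hypergraph, have arbitrary sizes. Gou, Mittal, Tran, and Yang had obtained the exponent $2s$ for graphs and an unspecified exponent $c(r,s)$ for hypergraphs. In their relative extension theorem, we lower the cost of $s$ comparisons from $2s$ logarithms to $s$, which is the optimal exponent.
\end{abstract}
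\maketitle

\section{Introduction}

Zarankiewicz's problem is to find how many edges a bipartite graph with $n$ vertices on each side can have if it contains no $K_{t,t}$. The general bound $O_t(n^{2-1/t})$ of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} can often be lowered when the edges come from geometry. The Szemer\'edi--Trotter theorem~\cite{ST} is the model case. Similar power savings hold for semialgebraic graphs~\cite{FPSSZ} and for graphs definable in distal structures~\cite{CGS}.

For relations given by linear conditions, only logarithmic factors remain in question. Basit, Chernikov, Starchenko, Tao, and Tran~\cite{BCSTT} bounded the size of a $\Kt$-free semilinear $r$-partite hypergraph over $\mathbb R$ by $n^{r-1}$ times a power of $\log n$, with an exponent growing with $r$. The correct factor is known for axis-parallel boxes in $\mathbb R^d$. Chan and Har-Peled~\cite{CH} proved that it is $(\log n/\log\log n)^{d-1}$ for point--box incidences, matching constructions of Chazelle~\cite{Cha} and Tomon~\cite{Tom}. Chan, Keller, and Smorodinsky~\cite{CKS} obtained the same factor for intersection hypergraphs of boxes in every arity.

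Gou, Mittal, Tran, and Yang~\cite{GMTY} took up the problem in a valued vector space $(V,v)$. There a relation is \emph{semilinear of description complexity $(\rho,s)$} if it is a union of at most $\rho$ sets, each cut out by at most $s$ comparisons
\begin{equation}\label{eq:comparison}
 v(f(x))\ \square\ v(g(x)),\qquad \square\in\{<,\le,>,\ge\},
\end{equation}
with $f$ and $g$ affine. They proved the upper bound $O(n(\log n)^{2s})$ for graphs and $O(n^{r-1}(\log n)^{c(r,s)})$ for hypergraphs, and the lower bound $\Omega(n\log n/\log\log n)$ for graphs with $s=4$. Later, Gou, Mirabi, Mittal, Tran, and Yang~\cite{GMMTY} and Tong~\cite{Ton} proved almost-linear bounds for Boolean combinations of the $(k,1)$-semi-equations of Chernikov and Mennen~\cite{CM}. A comparison~\eqref{eq:comparison} need not be such a semi-equation~\cite[Example~3.1]{GMTY}.

We close the gap between the upper and lower bounds for all values of the parameters. Let
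\[
 z=z_{V,\rho,s}(n_1,\ldots,n_r;t_1,\ldots,t_r)
\]
be the largest size of a set $E\subseteq B_1\times\cdots\times B_r$ that is induced by a semilinear relation of description complexity $(\rho,s)$ and contains no product $T_1\times\cdots\times T_r$ with $|T_j|=t_j$. Here $B_j\subseteq V^{d_j}$, $|B_j|=n_j$, and the dimensions $d_j$ are unrestricted. Logarithms are natural unless a base is shown.

\begin{mainthm}\label{thm:A}
Let $r\ge2$, $\rho,s\ge1$, and $2\le t_j\le n_j$. Put $m_j=n_j/t_j$, number the parts so that $m_1\le m_2\le\cdots\le m_r$, and set
\[
 L=\log(16m_1),\qquad \omega=\frac{m_2}{m_1},\qquad \mu=1+\frac{L}{\log(\omega L)}.
\]
\begin{enumerate}
\item\label{A:upper} In every valued vector space,
$z\le C_{r,s}\,\rho\; t_1n_2\cdots n_r\;\mu^{s-1}$.
\item\label{A:lower} If $v$ takes infinitely many values, then
$z\ge c_{s}\; t_1n_2\cdots n_r\;\mu^{s-1}$, where $c_s>0$.
\end{enumerate}
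In particular, if $v$ takes infinitely many values and $2\le t\le n$, then
\[
 z_{V,\rho,s}(n,\ldots,n;t,\ldots,t)=\Theta_{r,\rho,s}\!\left(t\,n^{r-1}\left(\frac{\log(16n/t)}{\log\log(16n/t)}\right)^{s-1}\right).
\]
\end{mainthm}

Thus one comparison gives a linear bound, and two already give the factor $\log n/\log\log n$. The lower bound comes from points and products of $s$ balls. The upper bound says that neither a radius depending on all the variables nor a higher arity allows anything better. The hypothesis in part~\eqref{A:lower} cannot be removed (Remark~\ref{rem:finite}). We make no attempt to optimize the dependence on $r$, $\rho$, and $s$ of the constant factors.

For the relative theorem, let $A\subseteq B_1\times\cdots\times B_{r-1}$ and $I\subseteq B_r$ be nonempty. Following~\cite{GMTY}, for $A_0\subseteq A$ and $I_0\subseteq I$ put
\[
 \sigma(A_0)=\sum_{j=1}^{r-1}\bigl|\pi_{[r-1]\setminus\{j\}}(A_0)\bigr|,\qquad
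 \Delta(A_0,I_0)=|A_0|+|I_0|\,\sigma(A_0),
\]
so that $\sigma(A_0)=1$ when $r=2$ and $A_0\ne\varnothing$. Let $\Lambda=1+\lceil\log_2\max\{2,\Delta(A,I)\}\rceil$. A set $E\subseteq A\times I$ has \emph{profile $(\alpha,\ell_0)$} if each $\Kt$-free restriction $E\cap(A_0\times I_0)$ has at most $\alpha\,\Delta(A_0,I_0)\Lambda^{\ell_0}$ elements.

\begin{mainthm}\label{thm:B}
If $E_0\subseteq A\times I$ has profile $(\alpha,\ell_0)$, then its intersection with $s$ comparisons~\eqref{eq:comparison} has profile $(C_s\alpha,\ell_0+s)$. The increment $s$ cannot be replaced by a smaller number.
\end{mainthm}

The increment in~\cite[Theorem~B]{GMTY} is $2s$.

The proofs rest on the observation that a comparison records only how far a sum $\phi_1(x_1)+\cdots+\phi_r(x_r)$ descends in a single chain of subgroups. This attaches one tree to each comparison, whatever the arity. Separators in that tree split the edges into complete boxes at the cost of one logarithm. To gain the factor $\log\log n$, we follow Chan and Har-Peled~\cite{CH} in using a branching factor that is a small power of $\log n$. Such a decomposition favours one vertex class at the expense of the others. For points and boxes it is clear which class to favour, but a comparison has no preferred variable. The main new step, Proposition~\ref{prop:crowded}, shows that the absence of $\Kt$ forces such a class to emerge for almost every edge.

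Several auxiliary ideas are borrowed. Counting through complete boxes is a standard approach to these problems; see~\cite{CH,CY,GMTY}. The separators are of the kind used for path queries in trees~\cite{AS}. The random characters in Lemma~\ref{lem:coherent} come from the classical construction of sum-free subsets~\cite{AK}. Lemma~\ref{lem:star} extends the rectangular propagation of~\cite[Lemma~3.2]{GMTY}. The lower bound adapts the construction of Chazelle and Tomon, with the point set of Faure~\cite{Fau}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} rewrites comparisons in terms of chains of subgroups. Section~\ref{sec:tree} builds the associated tree and its separators. Section~\ref{sec:cost} decomposes a comparison into boxes and deduces Theorem~\ref{thm:B}. Section~\ref{sec:two} analyses one and two comparisons. Section~\ref{sec:absolute} proves Theorem~\ref{thm:A}\eqref{A:upper} and applies it to definable relations and to laminar families. Section~\ref{sec:lower} proves Theorem~\ref{thm:A}\eqref{A:lower}.

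\section{Preliminaries on valued vector spaces}\label{sec:prelim}

Let $(K,v_K)$ be a valued field. A valued $K$-vector space is a $K$-vector space $V$ with a map $v\colon V\to\Gamma\cup\{\infty\}$, where $\Gamma$ is an ordered abelian group containing the value group of $K$. One requires that $v(x)=\infty$ exactly when $x=0$, that $v(x+y)\ge\min\{v(x),v(y)\}$, and that $v(\lambda x)=v_K(\lambda)+v(x)$. For $\gamma\in\Gamma$, the sets $V_{\ge\gamma}=\{x:v(x)\ge\gamma\}$ and $V_{>\gamma}=\{x:v(x)>\gamma\}$ are additive subgroups.

Fix nonempty finite sets $B_1,\ldots,B_r$ and put $X=B_1\times\cdots\times B_r$. A \emph{box} is a product of subsets of the $B_j$. The \emph{$j$-line} $\lambda_j(x)$ through $x\in X$ consists of the tuples that agree with $x$ outside position $j$. For $F\subseteq X$, let $\delta_j(F)$ be the number of $j$-lines meeting $F$, and put
\[
 \delta(F)=\sum_{j=1}^r\delta_j(F),\qquad \spn F=\pi_1(F)\times\cdots\times\pi_r(F).
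\]
We call $\spn F$ the \emph{span} of $F$. Until Section~\ref{sec:lower}, implied constants depend only on $r$ and $s$.

\begin{defn}
A \emph{chain} on $X$ consists of abelian groups $G=H_0\supseteq H_1\supseteq\cdots\supseteq H_N$ and maps $\phi_j\colon B_j\to G$ such that
\[
 \phi(x):=\phi_1(x_1)+\cdots+\phi_r(x_r)\notin H_N\qquad(x\in X).
\]
The \emph{level} $\ell(x)$ is the index $\ell$ with $\phi(x)\in H_\ell\setminus H_{\ell+1}$. A \emph{chain relation} is a set $R\subseteq X$, given with a chain, such that membership in $R$ depends only on the level.
\end{defn}

Chain relations are preserved by taking complements, restricting to a box, and replacing vertices by several copies. The set $X$ itself is a chain relation.

\begin{lem}\label{lem:chain}
If $B_j\subseteq V^{d_j}$, every comparison~\eqref{eq:comparison} induces a chain relation on $X$.
\end{lem}

\begin{proof}
By taking complements and exchanging $f$ and $g$, it suffices to treat $v(f(x))>v(g(x))$. Put $G=V\times V\times\mathbb Z$ and $\phi(x)=(f(x),g(x),1)$. Since $f$ and $g$ are affine, $\phi$ is a sum of functions of the individual $x_j$. Let $\gamma_1<\cdots<\gamma_q$ be the finite values of $\min\{v(f(x)),v(g(x))\}$ on $X$, and put
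\[
 U_k=V_{\ge\gamma_k}\times V_{\ge\gamma_k}\times\mathbb Z,\qquad
 U_k'=V_{>\gamma_k}\times V_{\ge\gamma_k}\times\mathbb Z.
\]
Use the chain
\[
 G\supseteq U_1\supseteq U_1'\supseteq\cdots\supseteq U_q\supseteq U_q'\supseteq 0\times0\times\mathbb Z\supseteq0.
\]
If the minimum at $x$ is $\gamma_k$, the last group containing $\phi(x)$ is $U'_k$ when $v(f(x))>v(g(x))$, and $U_k$ otherwise. If $f(x)=g(x)=0$, it is $0\times0\times\mathbb Z$. So the level decides the comparison.
\end{proof}

Two elements of the same level may cancel. We control this by discarding a fixed proportion of the tuples. Write $\|\cdot\|$ for the distance to $0$ in $\mathbb R/\mathbb Z$, and put $\eta=1/(12r)$.

\begin{defn}
Let $R$ be a chain relation. A set $F\subseteq R$ is \emph{coherent} for $R$ if there are homomorphisms $\psi_\ell\colon G\to\mathbb R/\mathbb Z$ vanishing on $H_{\ell+1}$, for $0\le\ell<N$, such that the values $\psi_{\ell(x)}(\phi(x))$, $x\in F$, lie in one closed arc of length $\eta$ contained in $[1/6,5/6]$. Once these are fixed, $d\in G$ is \emph{$\ell$-small} if $d\in H_\ell$ and $\|\psi_\ell(d)\|\le\eta$.
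\end{defn}

Subsets of coherent sets are coherent. Every element of $H_{\ell+1}$ is $\ell$-small, so an $\ell$-small element is $\ell'$-small for all $\ell'\le\ell$.

\begin{lem}\label{lem:coherent}
Every subset $F$ of a chain relation has a coherent subset of size at least $|F|/(24r)$.
\end{lem}

\begin{proof}
Choose $\psi_\ell$ from the Haar measure on the compact dual of the discrete group $G/H_{\ell+1}$. For $d\notin H_{\ell+1}$, the mean of $\cos(2\pi\psi_\ell(d))$ is $0$. If $p$ is the probability that $\|\psi_\ell(d)\|\ge1/6$, it follows that $0\ge(1-p)/2-p$, so $p\ge1/3$. Hence, for some choice, a third of the values $\psi_{\ell(x)}(\phi(x))$, counted over $x\in F$, lie in $[1/6,5/6]$. This interval is a union of $8r$ arcs of length $\eta$.
\end{proof}

\begin{lem}\label{lem:perturb}
Let $F$ be coherent for $R$, and let $x\in F$ and $y\in X$. If $\phi(y)-\phi(x)$ is a sum of at most $r$ elements that are $\ell(x)$-small, then $y\in R$.
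\end{lem}

\begin{proof}
We have $\phi(y)\in H_{\ell(x)}$ and $\|\psi_{\ell(x)}(\phi(y))\|\ge1/6-r\eta>0$. Thus $\ell(y)=\ell(x)$.
\end{proof}

Given $x,y\in X$, write $x^j$ for the tuple obtained from $x$ by replacing $x_j$ with $y_j$. For every $i$,
\begin{equation}\label{eq:star}
 \phi(y)=\phi(x^i)+\sum_{j\ne i}\bigl(\phi(x^j)-\phi(x)\bigr).
\end{equation}

\begin{lem}[Propagation]\label{lem:star}
Let $F$ be coherent for $R$, and suppose that $x,x^1,\ldots,x^r\in F$. Then $y\in R$ if, for some $i$, one of the following holds:
\begin{enumerate}
\item[(a)] $\ell(x^i)\le\ell(x)=\ell(x^j)$ for all $j\ne i$;
\item[(b)] $\ell(x^i)<\ell(x)$, and $\ell(x^i)<\ell(x^j)$ for all $j\ne i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j\ne i$. In case (a), coherence makes $\phi(x^j)-\phi(x)$ an $\ell(x)$-small element. In case (b), this difference lies in $H_{\ell(x^i)+1}$. In both cases it is $\ell(x^i)$-small, so \eqref{eq:star} and Lemma~\ref{lem:perturb} apply.
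\end{proof}

A \emph{star} in $F$ consists of a centre $x\in F$ and sets $T_j\subseteq F\cap\lambda_j(x)$ with $|T_j|\ge t$, for $j\in[r]$. Its \emph{box} is $\prod_j\pi_j(T_j)$. This box lies in $\spn F$ and contains a $\Kt$, and every $y$ in it satisfies $x^j\in T_j$ for all $j$. Every copy of $\Kt$ that we construct will come from a star.

\section{Laminarity of cells}\label{sec:tree}

Fix a chain on $X$. For $0\le\ell\le\ell(x)$, the \emph{$\ell$-cell} of $x$ is the box
\[
 \prod_{j=1}^r\{a\in B_j:\phi_j(a)\in\phi_j(x_j)+H_\ell\}.
\]
The $\ell$-cells partition the tuples of level at least $\ell$, and each $(\ell+1)$-cell lies in a unique $\ell$-cell. The pairs $w=(\ell,Q)$, where $Q$ is an $\ell$-cell, are therefore the nodes of a tree $\cT$ with root $(0,X)$. We write $\ell(w)=\ell$ and $Q=Q(w)=\prod_jQ_j(w)$. Let $\cT_w$ consist of $w$ and its descendants, and let $u(x)$ be the node of level $\ell(x)$ whose cell contains $x$.

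\begin{lem}\label{lem:tree}
The following hold.
\begin{enumerate}
\item $Q(w)=\{x:u(x)\in\cT_w\}$.
\item For fixed $j$, any two of the sets $Q_j(w)$ are nested or disjoint.
\item The nodes whose cells meet a line $\lambda$ form a path from the root to a node $e(\lambda)$, called the \emph{path of $\lambda$}. The path of $\lambda_j(x)$ contains $u(x)$, and every node $w$ on it satisfies $x_k\in Q_k(w)$ for $k\ne j$.
\item For $F\subseteq X$ and $t\ge1$, at most $t\,\delta(F)$ tuples $x\in F$ have $|Q(u(x))|<t^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definitions. Part (2) holds because cosets of nested subgroups are nested or disjoint. If $x,x'$ lie on one $j$-line and both have level at least $\ell$, then $\phi_j(x_j)-\phi_j(x'_j)=\phi(x)-\phi(x')\in H_\ell$. So a line meets at most one $\ell$-cell, which gives (3).

A tuple counted in (4) has $|Q_j(u(x))|<t$ for some $j$. On a fixed $j$-line the sets $Q_j(u(x))$ are nested, by (3), and $x_j\in Q_j(u(x))$. Hence fewer than $t$ tuples of the line have $|Q_j(u(x))|<t$.
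\end{proof}

For integers $t\ge1$ and $b\ge2$, let
\begin{equation}\label{eq:h}
 h=h(X,t,b)\ \text{ be the least integer $h\ge0$ with }\ t^rb^h>|X|.
\end{equation}

\begin{lem}[Separators]\label{lem:separators}
There are sets of nodes $S_0\supseteq S_1\supseteq\cdots\supseteq S_h=\{\mathrm{root}\}$ such that every component $C$ of $\cT-S_k$ has these properties:
\begin{enumerate}
\item $C$ has the form $\cT_a$ or $\cT_a\setminus\cT_{a'}$ with $a'\in\cT_a$, and has at most two neighbours in $S_k$;
\item at most $2(t^rb^k-1)$ tuples $x$ have $u(x)\in C$;
\item if $k\ge1$, then $|C\cap S_{k-1}|\le4b$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the tuples $1,\ldots,|X|$ according to the position of $u(x)$ in a preorder traversal of $\cT$, breaking ties arbitrarily. Every cell becomes an interval. Let $M_k$ consist of the root and the nodes $u(x)$ for which the number of $x$ is divisible by $t^rb^k$. Let $S_k$ be the set of lowest common ancestors of pairs of nodes of $M_k$, equal pairs included. Recall that the lowest common ancestors of pairs from $n\ge1$ nodes form a set of at most $2n-1$ nodes, and that this set is closed under taking lowest common ancestors.

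Let $a$ be the top node of $C$. If $\cT_a\cap S_k$ is empty, then $C=\cT_a$. Otherwise the lowest common ancestor $a'$ of $\cT_a\cap S_k$ lies in $S_k$, and $C=\cT_a\setminus\cT_{a'}$. The only possible neighbours of $C$ are $a'$ and the parent of $a$. This proves (1).

The tuples with $u(x)\in C$ form at most two intervals, neither of which contains a multiple of $t^rb^k$. This gives (2), and shows that $|C\cap M_{k-1}|\le2b-2$ when $k\ge1$. A node of $C\cap S_{k-1}$ is the lowest common ancestor of two nodes of $M_{k-1}\cap\cT_a$, at most one of which lies in $\cT_{a'}$. Replacing such a node by $a'$ does not change the ancestor. Thus $C\cap S_{k-1}$ consists of lowest common ancestors of pairs from a set of at most $2b-1$ nodes, and (3) follows.
\end{proof}

\section{The cost of adding a comparison}\label{sec:cost}

We now split a coherent set into pieces whose spans lie in the relation. There is one splitting for each direction $i$, and it is particularly economical on $i$-lines. It will matter that the common refinement of all $r$ splittings still costs only one factor $h+1$.

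\begin{prop}\label{prop:labels}
Let $F$ be coherent for a chain relation $R$, let $t\ge1$ and $b\ge2$, and let $h$ be as in~\eqref{eq:h}. There is a set $F^\circ\subseteq F$ with $|F^\circ|\le2rt\,\delta(F)$, empty if $t=1$, and there are functions $\tau_1,\ldots,\tau_r$ on $F\setminus F^\circ$ such that:
\begin{enumerate}
\item the span of every fibre of every $\tau_i$ is contained in $R$;
\item $\tau_i$ takes $O(h+1)$ values on each $i$-line;
\item $(\tau_1,\ldots,\tau_r)$ takes $O(b^r(h+1))$ values on each line.
\end{enumerate}
\end{prop}

\begin{proof}
The \emph{$j$-th leg} of $x$ is the path in $\cT$ from $u(x)$ to $e(\lambda_j(x))$. The union $\Sp(x)$ of the $r$ legs is connected. Take the separators of Lemma~\ref{lem:separators}, and let $F^\circ$ consist of the $x\in F$ with $\Sp(x)\cap S_0=\varnothing$. It is empty when $t=1$, by Lemma~\ref{lem:separators}(2).

For $x\in F^\circ$, the set $\Sp(x)$ lies in one component $C$ of $\cT-S_0$. The tuples $y$ with $u(y)\in C$ form a set $Q(a)$ or $Q(a)\setminus Q(a')$ of size less than $2t^r$. This set is a union of at most $r$ boxes, and each of them has a side of size less than $2t$. Choose one such side for each box. Charge $x$ to the line through it in the chosen direction of a box containing $x$. A line $\lambda$ receives charges only from the component containing $e(\lambda)$, and hence at most $2rt$ charges. This bounds $|F^\circ|$.

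Fix a partition of $\mathbb R/\mathbb Z$ into $12r$ arcs of length $\eta$. For $x\in F\setminus F^\circ$, let $k(x)$ be the largest $k$ such that $\Sp(x)$ meets $S_k$. Let $w_i(x)$ be a node of $\Sp(x)\cap S_{k(x)}$ nearest to $e(\lambda_i(x))$. The label $\tau_i(x)$ records
\begin{itemize}
\item the integer $k(x)$ and the node $w=w_i(x)$;
\item an index $j$ such that $w$ lies on the $j$-th leg of $x$;
\item for every $p\ne j$, the arc containing $\psi_{\ell(w)}(\phi_p(x_p))$.
\end{itemize}

To prove (1), fix a fibre, with its node $w$ and index $j$, and let $y$ lie in its span. Choose $x$ in the fibre with $x_j=y_j$. For $p\ne j$, both $x_p$ and $y_p$ are entries of tuples in the fibre. They lie in $Q_p(w)$ by Lemma~\ref{lem:tree}(3), and they determine the same arc. Thus $\phi_p(y_p)-\phi_p(x_p)$ is $\ell(w)$-small. Since $\ell(x)\le\ell(w)$, Lemma~\ref{lem:perturb} gives $y\in R$.

For (2), fix an $i$-line $\lambda$ and the value $k=k(x)$. The path from $e(\lambda)$ to $w_i(x)$ lies in $\Sp(x)$, so it meets $S_k$ only at $w_i(x)$. Either $e(\lambda)\in S_k$ and $w_i(x)=e(\lambda)$, or $w_i(x)$ is a neighbour of the component of $\cT-S_k$ containing $e(\lambda)$. There are at most two possibilities for $w_i(x)$, and $O(1)$ for the rest of the label.

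For (3), fix any line $\lambda$ and the value $k=k(x)$. If $k=h$, every $w_i(x)$ is the root. Otherwise $\Sp(x)$ lies in the component of $\cT-S_{k+1}$ containing $e(\lambda)$. By Lemma~\ref{lem:separators}(3), each of the $r$ nodes $w_i(x)$ then has at most $4b$ possible values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R_1,\ldots,R_s$ be the comparisons, put $E=E_0\cap R_1\cap\cdots\cap R_s$, and let $E\cap(A_0\times I_0)$ be nonempty and $\Kt$-free. Regard $A_0\times I_0$ as a product of two sets. The proof of Lemma~\ref{lem:chain} shows that each $R_c$ is a chain relation on it. By Lemma~\ref{lem:coherent}, a subset $F$ containing a proportion at least $48^{-s}$ of $E\cap(A_0\times I_0)$ is coherent for all the $R_c$.

Apply Proposition~\ref{prop:labels} to each $R_c$, with arity $2$ and parameters $t=1$ and $b=2$. Here $h=O(\Lambda)$, because $|A|,|I|\le\Delta(A,I)$. Partition $F$ according to the $s$ resulting labels $\tau_1$, and let $A_\nu\times I_\nu$ be the spans of the pieces. Each element of $A_0$ or $I_0$ occurs in $O_s(\Lambda^s)$ of these spans. As $\sigma$ is monotone,
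\[
 \sum_\nu\Delta(A_\nu,I_\nu)\le\sum_\nu|A_\nu|+\sigma(A_0)\sum_\nu|I_\nu|=O_s(\Lambda^s)\,\Delta(A_0,I_0).
\]
On $A_\nu\times I_\nu$ the relations $E_0$ and $E$ coincide, so $E_0$ is $\Kt$-free there. Applying the profile of $E_0$ to each span and summing proves the bound.

The optimality follows from Theorem~\ref{thm:A}, whose proof does not use Theorem~\ref{thm:B}. For $r=t=2$, one comparison has profile $(O(1),0)$ by part~\eqref{A:upper}. By part~\eqref{A:lower}, its intersection with $s$ further comparisons can be $K_{2,2}$-free with $\Omega_s(n(\log n/\log\log n)^s)$ edges.
\end{proof}

\section{Bounds for one and two comparisons}\label{sec:two}

In this section $t\ge2$. When we mark the $k$ tuples of smallest or largest level in a set, ties are broken arbitrarily, and the whole set is marked if it has fewer than $k$ elements.

\begin{prop}\label{prop:one}
If $F$ is coherent for $R$ and $\spn F\cap R$ is $\Kt$-free, then $|F|\le3t\,\delta(F)$.
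\end{prop}

\begin{proof}
On each line, mark the $2t$ tuples of $F$ of smallest level and the $t$ of largest level. Suppose that some $x\in F$ is unmarked. Then every line through $x$ contains $2t$ tuples of $F$ of level at most $\ell(x)$, and $t$ of level at least $\ell(x)$.

If some $\lambda_i(x)$ contains $t$ tuples of $F$ of level less than $\ell(x)$, take these as $T_i$. For $j\ne i$, let $T_j$ consist of $t$ tuples of level at least $\ell(x)$. The box of this star lies in $R$ by Lemma~\ref{lem:star}(b). Otherwise every line through $x$ contains $t$ tuples of $F$ of level exactly $\ell(x)$, and Lemma~\ref{lem:star}(a) applies. Both cases give a $\Kt$, so every tuple is marked.
\end{proof}

For the rest of the section, $R_1$ and $R_2$ are chain relations with levels $\ell_1$ and $\ell_2$, and we assume that
\begin{equation}\label{eq:standing}
 F\text{ is coherent for both }R_1\text{ and }R_2,\quad\text{and}\quad \spn F\cap R_1\cap R_2\text{ is }\Kt\text{-free}.
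\end{equation}
Given $M>0$, call $x\in F$ \emph{$j$-crowded} if at least $M$ tuples of $F\cap\lambda_j(x)$ have the same pair $(\ell_1,\ell_2)$ as $x$. Put
\[
 \theta=\frac{4^{-r}}{16r},\qquad D=\frac{12\cdot9^r}{\theta}.
\]

\begin{prop}[Crowding in all directions but one]\label{prop:crowded}
Assume~\eqref{eq:standing}, and let $M\ge Dt$. All but at most $2D^2M\,\delta(F)$ tuples of $F$ are $j$-crowded for at least $r-1$ values of $j$.
\end{prop}

\begin{proof}
Let $F^*$ be the set of exceptions, and suppose that $|F^*|>2D^2M\,\delta(F)$. We first make the repetitions of levels uniform, and then construct a star.

For $x\in F^*$ and $J\subseteq\{1,2\}$, let $n_j^J(x)$ count the tuples $x'\in F^*\cap\lambda_j(x)$ with $\ell_c(x')=\ell_c(x)$ for all $c\in J$. At least half of the $x\in F^*$ satisfy $n_j^\varnothing(x)\ge D^2M$ for every $j$. For each such $x$ and each $j$, choose an inclusion-maximal set $J_j$ with $n_j^{J_j}(x)\ge D^{2-|J_j|}M$. There is a set $F'\subseteq F^*$ with $|F'|\ge4^{-r}|F^*|/2$ on which $(J_1,\ldots,J_r)$ is constant. Put $M_j=D^{2-|J_j|}M$.

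Partition $F'$ into \emph{$j$-classes} according to the $j$-line and the levels $\ell_c$ with $c\in J_j$. By the choice of $J_j$, there are at most $|F^*|/M_j$ such classes. By its maximality,
\begin{equation}\label{eq:rare}
 \text{for $c\notin J_j$, each value of $\ell_c$ occurs fewer than $M_j/D$ times in a $j$-class.}
\end{equation}
For each $j$, each $j$-class, and each $c\in\{1,2\}$, mark the $\lceil\theta M_j\rceil$ tuples of the class with smallest $\ell_c$. Since $\theta M_j\ge1$, at most $4r\theta|F^*|<|F'|$ tuples are marked. Fix an unmarked $x\in F'$.

Let $Z_c=\{j:c\notin J_j\}$. If $J_j=\{1,2\}$, then $x$ is $j$-crowded. Since $x\in F^*$, we have $|Z_1\cup Z_2|\ge2$. We may therefore choose $i_c\in Z_c$ for each nonempty $Z_c$, with $i_1\ne i_2$ if both are chosen. Let $T_{i_c}$ consist of the tuples in the $i_c$-class of $x$ whose level $\ell_c$ is less than $\ell_c(x)$. For all other $j$, let $T_j$ be the whole $j$-class of $x$. As $x$ is unmarked, \eqref{eq:rare} gives
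\[
 |T_j|\ge(\theta-1/D)M_j\ge\theta M_j/2\qquad(j\in[r]).
\]

Next, for each $c$ and each pair of distinct $j,k\in Z_c$ in turn, we shrink $T_j$ and $T_k$ until they have no value of $\ell_c$ in common. Choose medians of $\ell_c$ on the two sets, and say the median on $T_j$ is at most that on $T_k$. Keep the tuples of $T_j$ strictly below its median and the tuples of $T_k$ at or above its median. By~\eqref{eq:rare}, each set keeps at least a third of its elements, provided that $|T_j|\ge6M_j/D$ beforehand. Each set takes part in at most $2(r-1)$ steps. By induction, its size therefore stays at least
\[
 9^{-r}\theta M_j/2=6M_j/D\ge t.
\]

The resulting sets form a star with centre $x$. Let $y$ lie in its box, and let $c\in\{1,2\}$. For $j\notin Z_c$ we have $\ell_c(x^j)=\ell_c(x)$. If $Z_c$ is empty, Lemma~\ref{lem:star}(a) gives $y\in R_c$. Otherwise the levels $\ell_c(x^j)$ with $j\in Z_c$ are distinct, and $\ell_c(x^{i_c})<\ell_c(x)$. So $\min_j\ell_c(x^j)$ is less than $\ell_c(x)$ and is attained just once, and Lemma~\ref{lem:star}(b) gives $y\in R_c$. The box lies in $R_1\cap R_2$, contrary to~\eqref{eq:standing}.
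\end{proof}

The next estimate is effective when crowding occurs in all directions other than $i$. Let $\nu_j(F)$ be the number of distinct triples $(\lambda_j(x),\ell_1(x),\ell_2(x))$ with $x\in F$.

\begin{prop}\label{prop:two}
Assume~\eqref{eq:standing}. For every $i\in[r]$ and every integer $b\ge2$, with $h$ as in~\eqref{eq:h},
\[
 |F|\le t(2h+1)\,\delta_i(F)+t(b+1)\sum_{j\ne i}\nu_j(F).
\]
\end{prop}

\begin{proof}
We work in the tree of $R_1$ and mark tuples in three ways.

First, mark the $x\in F$ with $|Q(u(x))|<t^r$. By Lemma~\ref{lem:tree}(4), there are at most $t\delta_i(F)+t\sum_{j\ne i}\nu_j(F)$ of them. For every other $x\in F$, define $\kappa(x)\in\{0,\ldots,h-1\}$ by
\[
 t^rb^{\kappa(x)}\le|Q(u(x))|<t^rb^{\kappa(x)+1}.
\]
Let $w(x)$ be the last node $w$ on the path of $\lambda_i(x)$ with $|Q(w)|\ge t^rb^{\kappa(x)}$. This node depends only on $\lambda_i(x)$ and $\kappa(x)$, and lies in $\cT_{u(x)}$. Since $Q(w(x))$ is a sub-box of $Q(u(x))$ containing more than a proportion $1/b$ of it,
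\begin{equation}\label{eq:large}
 |Q_j(w(x))|>|Q_j(u(x))|/b\qquad(j\in[r]).
\end{equation}

Second, on each $i$-line, group these tuples according to $\kappa(x)$ and to whether $w(x)=u(x)$. In each group, mark the $t$ tuples with smallest $\ell_2$. This marks at most $2ht\,\delta_i(F)$ tuples.

Third, for each $j\ne i$, partition $F$ into the $\nu_j(F)$ classes given by $(\lambda_j,\ell_1,\ell_2)$. When $w(x)$ is defined, let $T_j(x)$ consist of the tuples in the class of $x$ whose $j$-th entry lies in $Q_j(w(x))$. It contains $x$, by Lemma~\ref{lem:tree}(3). Mark $x$ if $|T_j(x)|<t$. All tuples of one class have the same node $u$. The sets $Q_j(w(x))$ belonging to the tuples just marked in that class are nested or disjoint subsets of $Q_j(u)$. By~\eqref{eq:large}, fewer than $b$ of them are maximal, and each maximal one contains the $j$-th entries of fewer than $t$ tuples of the class. Thus this step marks at most $tb\sum_{j\ne i}\nu_j(F)$ tuples.

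It remains to show that every tuple is marked. Suppose that $x$ is not. Let $T_i$ be the $t$ tuples marked in its group at the second step, and put $T_j=T_j(x)$ for $j\ne i$. Let $y$ lie in the box of this star. We have $\ell_2(x^i)\le\ell_2(x)=\ell_2(x^j)$ for $j\ne i$, so $y\in R_2$ by Lemma~\ref{lem:star}(a).

Put $w=w(x)=w(x^i)$. If $w=u(x)$, then also $w=u(x^i)$. All the $x^j$ then have the same level $\ell_1$ as $x$, and Lemma~\ref{lem:star}(a) gives $y\in R_1$. If $w\ne u(x)$, then $u(x^i)$ is a proper ancestor of $w$. For $j\ne i$, both $x_j$ and $y_j$ lie in $Q_j(w)$. Hence, in the chain of $R_1$,
\[
 \phi(x^j)-\phi(x)\in H_{\ell_1(w)}\subseteq H_{\ell_1(x^i)+1}.
\]
Now \eqref{eq:star} and Lemma~\ref{lem:perturb} give $y\in R_1$. In both cases we contradict~\eqref{eq:standing}.
\end{proof}

\section{Absolute semilinear hypergraph bounds}\label{sec:absolute}

We first prove a bound for arbitrary sets of edges in terms of the number of lines they meet.

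\begin{thm}\label{thm:chain}
Let $s\ge1$ and $t\ge2$, and let $E=R_1\cap\cdots\cap R_s$ be a $\Kt$-free intersection of chain relations on $X$. Put $L_X=\log(16+|X|/t^r)$ and $\mu_X=L_X/\log L_X$. Then every $F\subseteq E$ satisfies
\[
 |F|\le C_{r,s}\,t\,\mu_X^{s-1}\,\delta(F).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:coherent}, we may assume that $F$ is coherent for every $R_c$. The case $s=1$ is Proposition~\ref{prop:one}, so let $s\ge2$. Put $b=\lceil\mu_X^{1/(rs)}\rceil$. Since $\mu_X\ge e$ and $\log\mu_X\ge\frac12\log L_X$, we have
\[
 b\ge2,\qquad b^{rs}=O(\mu_X),\qquad h+1\le2+L_X/\log b=O(\mu_X).
\]

Apply Proposition~\ref{prop:labels} to $R_c$ for $3\le c\le s$, obtaining labels $\tau_i^c$. The exceptional sets contain $O(t\,\delta(F))$ tuples in total, so we may remove them from $F$. Call the fibres of $(\tau_i^c)_{c\ge3}$ the \emph{$i$-pieces}, and the fibres of $(\tau_i^c)_{c\ge3,\,i\in[r]}$ the \emph{fine pieces}. When $s=2$, the only piece is $F$. Each fine piece lies in one $i$-piece, for every $i$. The span of any piece lies in $R_c$ for all $c\ge3$, so every subset of a piece satisfies~\eqref{eq:standing}. Moreover,
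\begin{equation}\label{eq:pieces}
 \sum_{P\text{ fine}}\delta(P)=O\bigl((b^r\mu_X)^{s-2}\bigr)\delta(F),\qquad
 \sum_{P\text{ an $i$-piece}}\delta_i(P)=O\bigl(\mu_X^{s-2}\bigr)\delta(F).
\end{equation}

Put $M=Dtb$. Let $F_i$ be the set of tuples that are $j$-crowded, within their own fine piece, for every $j\ne i$. Apply Proposition~\ref{prop:crowded} to each fine piece. By~\eqref{eq:pieces},
\begin{equation}\label{eq:uncrowded}
 \Bigl|F\setminus\bigcup_iF_i\Bigr|=O\bigl(t\,b^{1+r(s-2)}\mu_X^{s-2}\bigr)\delta(F)=O\bigl(t\mu_X^{s-1}\bigr)\delta(F).
\end{equation}

Fix $i$ and $j\ne i$. Partition $F$ according to the $i$-piece, the $j$-line, and the pair $(\ell_1,\ell_2)$. Every class meeting $F_i$ has at least $M$ elements. Therefore
\[
 \sum_{P\text{ an $i$-piece}}\nu_j(F_i\cap P)\le|F|/M.
\]
Apply Proposition~\ref{prop:two} to each set $F_i\cap P$ and use~\eqref{eq:pieces} again. This gives
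\[
 |F_i|\le O\bigl(t\mu_X^{s-1}\bigr)\delta(F)+\frac{rt(b+1)}{M}|F|
 \le O\bigl(t\mu_X^{s-1}\bigr)\delta(F)+\frac{2r}{D}|F|.
\]
Sum over $i$ and add~\eqref{eq:uncrowded}. Since $D\ge4r^2$, we obtain $|F|\le O(t\mu_X^{s-1})\delta(F)+|F|/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\eqref{A:upper}]
By Lemma~\ref{lem:chain}, it suffices to prove the bound with $\rho=1$ for an intersection $E=R_1\cap\cdots\cap R_s$ of chain relations.

We first make the $t_j$ equal. Put $t=t_1\cdots t_r$ and replace every vertex of $B_j$ by $t/t_j$ copies. Any $t$ vertices of the new $j$-th part come from at least $t_j$ old vertices, so the new relation is $\Kt$-free. The ratios $m_j$ are unchanged, while $|E|$ and $t_1n_2\cdots n_r=|X|/m_1$ are multiplied by the same factor. We may thus assume that every $t_j$ equals $t$. Then $\omega=n_2/n_1$, and the claim is
\begin{equation}\label{eq:goal}
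 |E|=O\bigl(t\mu^{s-1}|X|/n_1\bigr).
\end{equation}

Let $n'=n_1$ if $\omega\le L$, and $n'=n_2$ otherwise. Split each $B_j$ with $j\ge2$ into sets of size between $n'$ and $2n'$. Both sides of~\eqref{eq:goal} are additive over the resulting boxes. Keeping the values of $L$, $\omega$, and $\mu$ fixed, we may therefore assume that $n'\le|B_j|\le2n'$ for $j\ge2$. In particular, $\delta(X)\le r|X|/n_1$.

Suppose that $\omega\le L$. Then $|X|/t^r\le(2m_1)^r$ and $\log(\omega L)\le2\log L$. Hence $\mu_X=O(L/\log L)=O(\mu)$, and Theorem~\ref{thm:chain} gives~\eqref{eq:goal}.

Suppose that $\omega>L$, and put $b=\lceil\omega^{1/(rs)}\rceil\ge2$. Now $|X|/t^r\le(2\omega m_1)^r$ and $\log(\omega L)\le2\log\omega$, so
\[
 h+1=O(1+L/\log\omega)=O(\mu).
\]
Pass to a subset $F\subseteq E$ with $|E|=O(|F|)$ that is coherent for all the $R_c$. Apply Proposition~\ref{prop:labels} to $R_2,\ldots,R_s$, remove the $O(t\,\delta(X))$ exceptional tuples, and partition the rest according to $(\tau_1^c)_{c\ge2}$. Proposition~\ref{prop:one} applies to each piece and the relation $R_1$. Summing over the pieces gives
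\[
 |E|=O\Bigl(t\mu^{s-1}\delta_1(X)+t(b^r\mu)^{s-1}\sum_{j\ge2}\delta_j(X)\Bigr).
\]
Here $\delta_1(X)=|X|/n_1$, while $\delta_j(X)\le|X|/(\omega n_1)$ for $j\ge2$ and $b^{r(s-1)}=O(\omega)$. This proves~\eqref{eq:goal}.
\end{proof}

The structures $(K,+,<_v,(\lambda\cdot)_{\lambda\in K})$ for $K=\mathbb Q_p$ and $K=\mathbb C_p$, where $a<_vb$ means $v(a)<v(b)$, eliminate quantifiers~\cite[Section~2]{GMTY}. Each atomic formula is a comparison, and a Boolean combination of $s$ comparisons has description complexity $(2^s,s)$. We obtain the following.

\begin{cor}\label{cor:definable}
For every formula $\varphi(x_1,\ldots,x_r)$ in either structure there is $s\ge1$ such that, for $2\le t\le n$, every $\Kt$-free hypergraph induced by $\varphi$ on parts of size $n\ge16$ has $O_{r,s}(tn^{r-1}(\log n/\log\log n)^{s-1})$ edges. One may take for $s$ the number of atomic formulas in a quantifier-free equivalent of $\varphi$.
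\end{cor}

The proof of the upper bound uses only chain relations, so it also applies outside valued vector spaces. A relation $R\subseteq B_1\times B_2$ is \emph{laminar} if any two of its fibres $R_y\subseteq B_1$ are nested or disjoint. Such relations are induced by $(2,1)$-semi-equations. For this case, the next corollary sharpens the bound $O_{t,s}(n(\log n)^{s-1})$ of~\cite{GMMTY}. It is sharp because the examples of Section~\ref{sec:lower} are intersections of $s$ laminar relations.

\begin{cor}\label{cor:laminar}
A $K_{t,t}$-free Boolean combination of $s$ laminar relations on two sets of size $n\ge16$ has $O_s(tn(\log n/\log\log n)^{s-1})$ edges.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:chain}, it suffices to show that a laminar $R$ is a chain relation. List its distinct nonempty fibres $U_1,\ldots,U_q$ in order of nonincreasing size. With brackets denoting truth values, let $\phi(x,y)\in\mathbb Z^{2q+1}$ have first entry $[R_y=\varnothing]$, followed by the pairs
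\[
 [x\in U_k]-[R_y\subseteq U_k],\qquad [R_y=U_k]\qquad(k=1,\ldots,q).
\]
This vector is nonzero and has the form $\phi_1(x)+\phi_2(y)$. Suppose that $R_y=U_k$. If $x\in U_k$, all entries before $[R_y=U_k]$ vanish, since each earlier fibre contains $U_k$ or is disjoint from it. If $x\notin U_k$, the entry just before $[R_y=U_k]$ is nonzero. Thus $(x,y)\in R$ exactly when the first nonzero entry is the second member of a pair. Let $H_\ell$ consist of the vectors whose first $\ell$ entries vanish.
\end{proof}

\section{Lower bounds over valued vector spaces}\label{sec:lower}

Fix $s\ge1$. A \emph{prefix graph} is a finite bipartite graph whose vertices, called \emph{points} and \emph{ranges}, carry $s$-tuples of words over a finite alphabet. A range is adjacent to a point when each of its words is a prefix of the corresponding word of the point. Prefix graphs are closed under duplicating vertices. They are also closed under disjoint unions, since the first words in each summand can be made to begin with a letter reserved for that summand. In particular, isolated vertices may be added.

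\begin{lem}\label{lem:embed}
If $v$ takes infinitely many values, every prefix graph is induced by the relation
\[
 \bigwedge_{c=1}^s\ v(x_c-y_c)\ge v(y_{s+c}),
\]
with points $x\in V^{s+1}$ and ranges $y\in V^{2s+1}$.
\end{lem}

\begin{proof}
Let the alphabet be $\{0,\ldots,a-1\}$. Choose a sufficiently long sequence of nonzero vectors $\varepsilon_0,\varepsilon_1,\ldots$ with strictly increasing valuations. For a word $w=w_0\cdots w_{k-1}$, put
\[
 \iota(w)=\sum_{p<k}\varepsilon_{ap+w_p}.
\]
If $w$ is a prefix of $w'$, then $\iota(w')-\iota(w)$ involves only indices at least $ak$. Otherwise, let $p<k$ be the first position at which $w'$ differs from $w$ or has ended. The difference then has a unique term of least index, and that index is below $a(p+1)\le ak$. Hence $w$ is a prefix of $w'$ exactly when $v(\iota(w')-\iota(w))\ge v(\varepsilon_{ak})$.

Encode the $c$-th word $w'$ of a point by $x_c=\iota(w')$. Encode the $c$-th word $w$ of a range by $y_c=\iota(w)$ and $y_{s+c}=\varepsilon_{a|w|}$. The last coordinates serve only to distinguish vertices.
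\end{proof}

The next configuration is of the type used in~\cite{Cha,Tom}. Its points are those of Faure's nets~\cite{Fau}.

\begin{lem}\label{lem:net}
Let $q\ge s$ be prime, let $k\ge1$, and put $\beta=\binom{k+s-2}{s-1}$. There is a $K_{2,2}$-free prefix graph with $q^k$ points, $\beta q^{k-1}$ ranges, and $\beta q^k$ edges.
\end{lem}

\begin{proof}
The points are the polynomials in $\mathbb F_q[Y]$ of degree less than $k$. For $1\le c\le s$, the $c$-th word of a point lists its $k$ coefficients in the expansion in increasing powers of $Y-c$. The ranges are all $s$-tuples of words over $\mathbb F_q$ of total length $k-1$. There are $\beta$ choices of the lengths $(k_1,\ldots,k_s)$. For each choice there are $q^{k-1}$ ranges, and each point is adjacent to exactly one of them.

A range prescribes a residue class modulo $\prod_c(Y-c)^{k_c}$. Distinct ranges with the same lengths have no common neighbour. If two ranges have different lengths, the least common multiple of their moduli has degree at least $k$. It divides the difference of any two common neighbours, so there is at most one common neighbour.
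\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\eqref{A:lower}]
Put $a_j=\lfloor m_j\rfloor\ge m_j/2$. We first find a $K_{2,2}$-free prefix graph with at most $a_1$ ranges, at most $a_2$ points, and $\Omega_s(m_2\mu^{s-1})$ edges.

By Bertrand's postulate, choose a prime $q$ with $2\omega L^s\le q\le4\omega L^s$. Since $L>e$, we have $q\ge s$ and $1\le\log q\le(s+2)\log(\omega L)$. Put $k=\lfloor\log m_1/\log q\rfloor$. Then
\[
 k\le L,\qquad \mu\le1+\log16+(s+2)(k+1).
\]
If $k=0$, then $\mu=O_s(1)$, and one range adjacent to $a_2$ points suffices. If $k\ge1$, then $q^k\le a_2$. Take $\lfloor a_2/q^k\rfloor$ disjoint copies of the graph in Lemma~\ref{lem:net}. Since $k^{s-1}/(s-1)!\le\beta\le k^{s-1}$, the number of ranges is at most
\[
 \frac{a_2\beta}{q}\le\frac{m_2L^{s-1}}{2\omega L^s}\le\frac{m_1}{2}\le a_1,
\]
and the number of edges is at least $\beta a_2/2=\Omega_s(m_2\mu^{s-1})$.

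Replace every range by $t_1-1$ copies and every point by $t_2-1$ copies. Add isolated vertices to obtain parts of sizes $n_1$ and $n_2$. A complete subgraph on $t_1$ ranges and $t_2$ points would give a $K_{2,2}$ in the original graph, so there is none. The number of edges is $\Omega_s(t_1t_2m_2\mu^{s-1})=\Omega_s(t_1n_2\mu^{s-1})$. By Lemma~\ref{lem:embed}, this graph is induced by a relation of description complexity $(1,s)$. Finally, take its product with arbitrary sets $B_3,\ldots,B_r\subseteq V$ of sizes $n_3,\ldots,n_r$. This multiplies the number of edges by $n_3\cdots n_r$ and creates no forbidden product.
\end{proof}

\begin{rem}\label{rem:finite}
Suppose that $v$ takes only $q<\infty$ values. The chains of Lemma~\ref{lem:chain} then have $O(q)$ levels. In a set $F$ that is coherent for $s$ comparisons and has more than $C_st\,q^s\delta(F)$ elements, some tuple shares all its levels with at least $t$ tuples of $F$ on each of its lines. Lemma~\ref{lem:star}(a) then produces a $\Kt$. So in this case $z_{V,\rho,s}(n,\ldots,n;t,\ldots,t)=O_{r,\rho,s,q}(tn^{r-1})$.
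\end{rem}

\end{document}
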